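# Global stability and excitation thresholds of a time delayed nonlinear feedback oscillator

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the oscillator $\ddot x+\epsilon\{x(t-\tau)+(x^2+b)\dot x\}+x=0$, whose fixed point is known to be locally stable below the first Hopf delay $\tau^*$. For all $\epsilon,b>0$ we prove that it is globally asymptotically stable up to and including $\tau^*$. The same holds for a general class of Liénard dampings. For $\epsilon\le 1/20$, $b\ge0$ and every delay, we prove that it is globally asymptotically stable if and only if no characteristic root has positive real part. This covers all later stability windows together with their Hopf boundaries, and it extends to the suppression of weak van der Pol oscillations by delay. Under 2:1 parametric excitation local stability need not be global, and we find an explicit range of bistability.

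**Keywords:** Liénard oscillator, Time delay, Global stability, Hopf bifurcation, Hermite–Biehler inequality, Parametric resonance

## 1. Introduction

Delayed feedback can both create and suppress self-sustained oscillations. For the van der Pol oscillator this was shown by Atay [2] through averaging. The linear part undergoes the stability switches described by Cooke and Grossman [3]. The accompanying Hopf bifurcations were analysed by Wei and Jiang [4] and continued numerically by Zhang et al. [5], and Li and Yu [6] treated the double Hopf points. Periodic modulation of the damping adds resonance and antiresonance [7,8]. Saha, Gangopadhyay, Kumari and Upadhyay [1] studied a model with both delay and modulation. They derived its Krylov–Bogoliubov (K-B) equations, showed local stability below the first critical delay, and found the Hopf bifurcation to be supercritical for one set of parameters.

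These analyses do not exclude large oscillations coexisting with the stable fixed point. For Wright's scalar equation the corresponding question was settled only after sixty years [9]. For delayed Liénard equations, Lyapunov functionals give sufficient conditions for global stability [10,11], and the standard functional gives $\tau<b$ in the present model. The tests of Berezansky et al. [12] require strong, bounded damping. Frequency methods [13,14] are exact for certain plants in series with a delay [15], and have recently been developed into numerical criteria for general delay systems [16]. We know of no result that identifies the exact region of global stability for this oscillator.

Here we show that the local stability theorem of [1] holds globally, for every feedback strength and at the Hopf point itself (Theorem 5.2). For $\epsilon\le1/20$, which includes the value used in [1], we show that linear and global stability have the same boundary for all delays (Theorem 5.6). Together these results determine the global stability region completely when $b>0$ and either $\epsilon\le1/20$ or $\epsilon\ge1$. The first proof uses the multiplier and continuation method of Popov and Yakubovich [13,14], with a multiplier that we show to be exact. The second turns the classical Hermite–Biehler inequality [17] into a nonlinear energy estimate that is uniform in the delay.

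Section 2 introduces the model and bounds its amplitude. Section 3 treats parametric excitation. Section 4 collects the linear theory, and Section 5 proves the global stability theorems. Conclusions are drawn in Section 6.

## 2. Delayed Feedback Oscillator and Its Amplitude Bound

The model of [1] is
$$\ddot x+\epsilon\{x(t-t_d)+[1+\gamma\cos\Omega t](ax^2+b)\dot x\}+\omega^2x=0,\qquad a,\epsilon,\omega,t_d>0 .$$
We use $\omega t$ as time and $\sqrt{a\omega}\,x$ as position. We rename $\epsilon/\omega^2,\ b\omega,\ \omega t_d,\ \Omega/\omega$ as $\epsilon,\ b,\ \tau,\ \Omega$, and write $w_\tau(t)=w(t-\tau)$. Then
$$\dot x=y,\qquad \dot y=-x-\epsilon v,\qquad v=x_\tau+[1+\gamma\cos\Omega t](x^2+b)y. \tag{1}$$
We take $\Omega$ to be a positive integer and put $r^2=x^2+y^2$. A solution is *entire* if it is defined on all of $\mathbb R$. The fixed point $E_0=(0,0)$ is *globally asymptotically stable* (GAS) if it is stable and attracts every solution.

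**Lemma 2.1.** *Let $\epsilon\le1/20$. Assume either (a) $b\ge0$ and $|\gamma|<1$, or (b) $-1\le b<0$ and $\gamma=0$. Then bounded sets of initial data give uniformly bounded solutions. Every bounded entire solution satisfies $r^2\le K$, with $K$ depending only on $\gamma$. If $b\ge0$ and $\gamma=0$, a nonzero bounded entire solution satisfies*
$$x^2\le 6.26-4b,\qquad r^2\le1.2\,(6.26-4b). \tag{2}$$

**Proof.** Write $\dot y=-x-\epsilon fy+e$. In case (a) take $f=[1+\gamma\cos\Omega t](x^2+b)$ and $e=-\epsilon x_\tau$. In case (b) take $f=x^2$ and $e=-\epsilon(x_\tau+by)$. Then $f\ge c(x^2+b_+)$, where $c=1-|\gamma|$ and $b_+=\max(b,0)$. While $x$ is monotone,
$$d(r^2)=2(e-\epsilon fy)\,dx. \tag{3}$$
Suppose $|x|,|x_\tau|\le A$ on an interval $I$, with $A>0$. We consider two situations: $I=[0,t_1]$ with initial data bounded by $A/3$, and $I=\mathbb R$ with a bounded entire solution and $A=\sup|x|$.

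*Step 1.* Each maximal monotone stretch starts at a zero of $y$, at $t=0$, or at $t=-\infty$, where $y\to0$. So it starts with $r\le A$, and (3) gives $r^2\le A^2+4A\sup_I|e|$. In case (a) this yields $r^2\le1.2A^2$. In case (b), $R=\sup_I r$ satisfies $R^2\le A^2+0.2A(A+R)$, so $R\le1.2A$. Hence $|e|\le\delta A$, with $\delta=\epsilon$ in case (a) and $\delta=3\epsilon$ in case (b).

*Step 2.* Suppose $|x(t_1)|=A$. For an entire solution this is arranged by passing to a limit of translates by multiples of $2\pi$. By symmetry let $x(t_1)=A$. Either $y(t_1)>0$, or $y(t_1)=0$ and $\dot y(t_1)<0$. So $y>0$ on a maximal interval $(t_0,t_1)\subset I$. There (3) gives
$$y^2\ge(A-x)(x+A-2\delta A)+2\epsilon\int_x^Afy\,dx. \tag{4}$$
This fails when $|x|,|y|\le A/3$, so the interval cannot reach back to the initial time. Thus $y\to0$ and $x\to x_0\ge-A$ as $t\downarrow t_0$. In that limit (4) gives
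$$x_0\le-(1-2\delta)A,\qquad \epsilon\int_{x_0}^Afy\,dx\le2\delta A^2 .$$
By (4), the graph of $y(x)$ also lies above the semicircle with centre $\delta A$ and radius $\varrho=(1-\delta)A$. Hence $\int_{x_0}^A fy\,dx\ge\frac{\pi}{2}c\varrho^2(b_++\varrho^2/4)$. Combining the two bounds,
$$A^2\le\frac{16\,\delta}{\pi c\,\epsilon(1-\delta)^4}-4b_+ .$$
A forward solution therefore never reaches a level exceeding both this bound and three times the size of its initial data. All claims now follow from Step 1 and $16/(\pi\cdot0.95^4)<6.26$. ∎

**Lemma 2.2.** *Under the assumptions of Lemma 2.1, if zero is the only bounded entire solution, then $E_0$ is GAS.*

**Proof.** Suppose solutions with bounded initial data have $\inf_n r_n(t_n)>0$ for some $t_n\to\infty$. By Lemma 2.1 and the Arzelà–Ascoli theorem, suitable translates by multiples of $2\pi$ converge along a subsequence to a nonzero bounded entire solution. This is excluded, so $E_0$ attracts bounded sets uniformly. Continuous dependence on finite time intervals then gives stability. ∎

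## 3. Parametrically Excited Oscillator: Local and Global Thresholds

Fix $\tau$ and $b>0$ with $m=b-\sin\tau>0$. Put $x=u_1\cos t+u_2\sin t$ and $y=-u_1\sin t+u_2\cos t$, so that $\dot u=\epsilon v\,(\sin t,-\cos t)$. Write $u=r(\cos\phi,-\sin\phi)$ and $\rho=r^2/2$. For $\Omega=2$, the K-B equations of [1] in the slow time $\epsilon t$ are
$$\rho'=\tfrac{\rho}{2}\,(b\gamma\cos2\phi-2m-\rho),\qquad \phi'=\tfrac14\big(2\cos\tau-\gamma(\rho+b)\sin2\phi\big). \tag{5}$$
For $\Omega\ne2$ the amplitude equation is $r'=-\frac m2r-\frac18r^3$, with the extra term $\frac{\gamma}{16}r^3\cos4\phi$ when $\Omega=4$.

Nonzero equilibria of (5) correspond to solutions $\rho>0$ of
$$\gamma^2=F(\rho):=\Big(\frac{\rho+2m}{b}\Big)^2+\Big(\frac{2\cos\tau}{\rho+b}\Big)^2 .$$
Set $\gamma_{\rm loc}=F(0)^{1/2}$ and $\gamma_{\rm glob}=(\min_{\rho\ge0}F)^{1/2}$. Since $F$ is strictly convex, $\gamma_{\rm glob}<\gamma_{\rm loc}$ exactly when $F'(0)<0$, that is, when $bm<2\cos^2\tau$.

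We use Hale's averaging theorem [18] in the following form. Suppose a retarded equation has right-hand side $\epsilon$ times a smooth functional that is $2\pi$-periodic in $t$. Average this functional in $t$ on constant histories. Then, for small $\epsilon$, near each hyperbolic sink of the averaged equation there is a unique $2\pi$-periodic solution, and it is asymptotically stable.

**Theorem 3.1.** *Fix also $\gamma$ and $\Omega$. For all sufficiently small $\epsilon$ the following hold for (1).*

*(i) If $|\gamma|<1$, and either $\Omega\neq2$ or $|\gamma|<\gamma_{\rm glob}$, then $E_0$ is GAS.*

*(ii) If $\Omega=2$ and $|\gamma|>\gamma_{\rm glob}$, there is a nonzero asymptotically stable periodic solution. If also $|\gamma|<\gamma_{\rm loc}$, then $E_0$ is asymptotically stable too.*

**Proof.** In the coordinates $u$, the linearisation of (5) at the origin has trace $-m$ and determinant $b^2(\gamma_{\rm loc}^2-\gamma^2)/16$. The divergence of (5) is $-m-\rho(1+\frac\gamma2\cos2\phi)$.

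(i) For $\Omega=2$, forward orbits of (5) are bounded, the divergence is negative, and the only equilibrium is a hyperbolic sink at the origin. By Bendixson's criterion and the Poincaré–Bendixson theorem, the origin is GAS for (5). For $\Omega\ne2$ the same follows from $r'\le-mr/2$. So neither the averaged system nor its linearisation has a nonzero bounded entire solution.

Suppose (1) has nonzero bounded entire solutions $u_n$ for some $\epsilon_n\to0$, and let $R_n=\sup|u_n|\le\sqrt K$. Translate so that $|u_n|\ge R_n/2$ somewhere in $[0,2\pi]$. The functions $U_n(\sigma)=u_n(\sigma/\epsilon_n)/R_n$ are uniformly bounded and uniformly Lipschitz. Along a subsequence, $R_n\to R$ and $U_n\to U\not\equiv0$ locally uniformly.

The rescaled delay $\epsilon_n\tau$ tends to zero, and the Riemann–Lebesgue lemma removes the oscillating terms from the integral equation for $U_n$. Hence $RU$ solves the averaged system if $R>0$, and $U$ solves its linearisation if $R=0$. Both are impossible, so Lemma 2.2 applies.

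(ii) The largest root of $F(\rho)=\gamma^2$ has $\rho>0$ and $F'(\rho)>0$. At a corresponding equilibrium the Jacobian determinant is $b\rho(\rho+b)F'(\rho)/8>0$. The trace is negative because $\gamma\cos2\phi=(\rho+2m)/b>0$. Apply Hale's theorem to this sink, and to the origin when $|\gamma|<\gamma_{\rm loc}$. ∎

Thus, under excitation, a stable fixed point can coexist with a stable oscillation. **From now on $\gamma=0$**, and no limit in $\epsilon$ is taken.

## 4. Linear Stability and Hopf Bifurcation

This section collects standard linear facts [1,3]. The linearisation at $E_0$ is $\mathcal Lx:=\ddot x+\beta\dot x+x+\epsilon x_\tau=0$, where $\beta=\epsilon b$. Its characteristic function is
$$\Delta(\lambda)=\lambda^2+\beta\lambda+1+\epsilon e^{-\lambda\tau}.$$
We have $\Delta(0)\neq0$. For $s>0$, $\Delta(is)=0$ exactly when
$$s^2=1+\epsilon\cos s\tau,\qquad bs=\sin s\tau . \tag{6}$$
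At such a root,
$$\Delta'(is)=\beta+\tau(1-s^2)+is(2+\beta\tau). \tag{7}$$
The first equation in (6) has a finite, nonempty set of positive solutions. Define
$$b_c(\epsilon,\tau)=\max\Big\{\frac{\sin s\tau}{s}\ :\ s>0,\ s^2=1+\epsilon\cos s\tau\Big\}. \tag{8}$$
For fixed $\tau$ and $\epsilon\to0$, this tends to the K-B threshold $\sin\tau$ of [1].

**Lemma 4.1.** *If $b>b_c$, all roots of $\Delta$ have negative real part. If $b=b_c$, none has positive real part. If $-2/(\epsilon\tau)<b<b_c$, some root has positive real part.*

**Proof.** For $\Re\lambda\ge0$ and $\lambda\ne0$,
$$\Re\frac{\Delta(\lambda)}{\lambda}=\Re\Big(\lambda+\beta+\frac{1+\epsilon}{\lambda}-\epsilon\frac{1-e^{-\lambda\tau}}{\lambda}\Big)\ge\epsilon(b-\tau).$$
So all roots have negative real part when $b>\tau$. As $b$ decreases, a root first reaches the imaginary axis at $b=b_c$. While $2+\beta\tau>0$, (7) shows that every imaginary root is simple and has
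$$\Re\frac{d\lambda}{db}=-\frac{\epsilon s^2(2+\beta\tau)}{|\Delta'(is)|^2}<0 .$$
In this range, roots therefore cross only to the right as $b$ decreases. ∎

Now fix $b>0$ and vary the delay. Eliminating $\tau$ from (6) gives
$$Q(s):=(s^2-1)^2+\beta^2s^2-\epsilon^2=0 .$$

**Case 1:** $Q$ has no positive root. There is no critical delay, and we put $\tau^*=\infty$.

**Case 2:** $Q$ has a largest positive root $s_+$, and possibly a smaller one $s_-$. The critical delays are
$$\tau_l^\pm=\frac1{s_\pm}\Big(\arccos\frac{s_\pm^2-1}{\epsilon}+2\pi l\Big),\qquad l=0,1,2,\dots \tag{9}$$
The smallest is $\tau^*=\tau_0^+$, and
$$0<s_+\tau^*<\pi,\qquad 2(s_+^2-1)+\beta^2\ge0. \tag{10}$$

At an imaginary root, $\Re\,d\lambda/d\tau$ has the sign of $Q'(s)$ [3]. So, when the roots of $Q$ are simple, a pair crosses to the right at each $\tau_l^+$ and to the left at each $\tau_l^-$. If $\epsilon\ge1$, then $s_+$ is simple and $s_-$ is absent, so $E_0$ is unstable for all $\tau>\tau^*$. If $\epsilon<1$, stability can return. The assertion in [1, Theorem 4.2] of instability for $\tau>\tau^*$ must be restricted accordingly.

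## 5. Global Stability Analysis

### 5.1 Delays up to the First Hopf Bifurcation

**Lemma 5.1.** *For all $\epsilon,b>0$ there is $q>0$ such that*
$$\Phi(s,\tau):=\Re\big[(q-is)\Delta(is)\big]\ge0\qquad\text{for all } s\in\mathbb R,\ 0<\tau\le\tau^* .$$

**Proof.** It suffices to take $s>0$. With $\vartheta=s\tau-\arctan(q/s)$,
$$\begin{aligned}\Phi&=(\beta-q)s^2+q+\epsilon(q\cos s\tau-s\sin s\tau)\\&=(\beta-q)s^2+q-\epsilon\sqrt{s^2+q^2}\,\sin\vartheta .\end{aligned}$$
Hence, for every delay,
$$\Phi\ge\Psi(s):=(\beta-q)s^2+q-\epsilon\sqrt{s^2+q^2}.$$

*Case 1.* Here $Q>0$ on $(0,\infty)$, so $\epsilon\le1$. Choose $q\in(0,1/\sqrt2\,]$ with $\epsilon=2q\sqrt{1-q^2}$. Then $\beta\ge2q$. This is clear if $\beta\ge\sqrt2$, and otherwise it follows from $Q(\sqrt{1-\beta^2/2})=\beta^2(1-\beta^2/4)-\epsilon^2>0$. Therefore
$$\Psi\ge q\big(\sqrt{s^2+q^2}-\sqrt{1-q^2}\big)^2\ge0 .$$

*Case 2.* First take $\tau=\tau^*$, and put $\theta=s_+\tau^*\in(0,\pi)$. Define
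$$q=\frac{\beta+\tau^*(1-s_+^2)}{2+\beta\tau^*}=\frac{\epsilon(\sin\theta-\theta\cos\theta)}{s_+(2+\beta\tau^*)}>0 .$$
By (7), $\Delta'(is_+)$ is a real multiple of $q+is_+$. Hence $\Phi=\partial_s\Phi=0$ at $s_+$. Moreover,
$$\frac{\partial\Phi}{\partial(s^2)}=\beta-q-\frac{\epsilon\tau^*}{2}\Big[(1+q\tau^*)\frac{\sin s\tau^*}{s\tau^*}+\cos s\tau^*\Big]$$
is increasing on $(0,\pi/\tau^*]$. So $\Phi\ge0$ on that interval, and $\partial_s\Phi\ge0$ on $[s_+,\pi/\tau^*]$.

The angle $\vartheta$ increases with $s$ from $-\pi/2$ and equals $\pi/2$ at some $s_1<\pi/\tau^*$. At $s_+$ we have $\vartheta<\pi$. By (6), $\cos\vartheta$ there has the sign of
$$s_+^2-1+q\beta=\frac{2(s_+^2-1)+\beta^2}{2+\beta\tau^*},$$
which is nonnegative by (10). Hence $s_+\le s_1$.

At $s_1$ we have $\Psi=\Phi\ge0$ and $\Psi'=\partial_s\Phi\ge0$. Since $\Psi$ is convex in $s^2$, it follows that $\Psi\ge0$ on $[s_1,\infty)$. This settles $s\ge s_1$ for every delay. For $s\le s_1$ and $\tau\le\tau^*$, the angle $\vartheta$ stays in $[-\pi/2,\pi/2]$, so $\Phi(s,\tau)\ge\Phi(s,\tau^*)\ge0$. ∎

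We can now state the first main result.

**Theorem 5.2.** *Let $\epsilon,b>0$ and $0<\tau\le\tau^*$. Let $p$ be locally Lipschitz, with $p(x)>0$ for $x\ne0$ and $\Pi(x):=\int_0^xzp(z)\,dz\to\infty$ as $|x|\to\infty$. Then $E_0$ is GAS for*
$$\ddot x+\epsilon\{x(t-\tau)+(b+p(x))\dot x\}+x=0 .$$
*In particular this holds for (1), where $p(x)=x^2$. If $\epsilon\ge1$, then $E_0$ is GAS for (1) if and only if $\tau\le\tau^*$.*

**Proof.** Solutions exist for all $t\ge0$ because $d(r^2)/dt\le\epsilon(r^2+x_\tau^2)$. Evaluating $\Phi\ge0$ at the values of $s$ in (8) gives $b\ge b_c$. By Lemma 4.1, the equation $\mathcal Lu+\epsilon\delta\dot u=0$ is exponentially stable for each $\delta>0$.

Let $x$ be a solution, $t_0=\tau+1$ and $T\ge t_0$. Let $\chi$ be smooth, with $\chi=0$ for $t\le0$ and $\chi=1$ for $t\ge1$. Put $u=\chi x$ for $t\le T$, and continue $u$ beyond $T$ as a $C^1$ function solving $\mathcal Lu+\epsilon\delta\dot u=0$. Then $u\in H^2(\mathbb R)$, and Plancherel's theorem gives
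$$\int_{\mathbb R}(\mathcal Lu)(\dot u+qu)\,dt=\frac1{2\pi}\int_{\mathbb R}\Phi\,|\hat u|^2ds\ge0 .$$
On $[t_0,T]$ we have $\mathcal Lu=-\epsilon p(x)y$. The interval $[T,\infty)$ contributes at most $\epsilon\delta q\,x(T)^2/2$. Letting $\delta\to0$,
$$\int_{t_0}^Tp(x)y^2dt+q\,\Pi(x(T))\le q\,\Pi(x(t_0))+\frac1\epsilon\int_0^{t_0}(\mathcal Lu)(\dot u+qu)\,dt. \tag{11}$$

The right side is independent of $T$ and tends to zero with the initial data. So $x$ is bounded, and it stays small for small data. The equation for $\dot y$ gives $|y|\le\max\{|y(0)|,\,(1+\epsilon)\sup|x|/\beta\}$. This proves boundedness and stability.

By (11), $p(x)y^2$ is integrable. Every limit of forward translates is therefore an entire solution with $p(x)\dot x\equiv0$. For such a solution $\int_0^{x(t)}p$ is constant, so $x$ is constant, and the equation forces $x=0$. Hence every solution tends to $E_0$. The last assertion follows from Section 4. ∎

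### 5.2 Arbitrary Delay

For the later stability windows we obtain a multiplier from the location of the characteristic roots. Put
$$\kappa=b+\frac{2}{\epsilon\tau},\qquad H(\lambda)=\Delta(\lambda)+\frac{\Delta'(\lambda)}{\tau}=\lambda^2+\epsilon\kappa\lambda+1+\frac{\epsilon b}{\tau}.$$
The exponential has cancelled, so $\mathcal H=H(d/dt)$ is an ordinary differential operator. The next lemma is the Hermite–Biehler inequality [17] for $e^{\lambda\tau/2}\Delta(\lambda)$.

**Lemma 5.3.** *If no root of $\Delta$ has positive real part, then on the imaginary axis*
$$\Re(H\overline\Delta)\ge\tfrac12|\Delta|^2,\qquad\text{equivalently}\qquad |H|\ge|\Delta'|/\tau. \tag{12}$$

**Proof.** Let $E(\lambda)=e^{\lambda\tau/2}\Delta(\lambda)$. The quotient
$$\frac{E(-\lambda)}{E(\lambda)}=\frac{e^{-\lambda\tau}(\lambda^2-\beta\lambda+1)+\epsilon}{\Delta(\lambda)}$$
has modulus one on the imaginary axis, so any singularities there are removable. It is holomorphic and bounded for $\Re\lambda\ge0$. By the Phragmén–Lindelöf principle its modulus is at most one there.

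Thus $|E(\sigma+is)|\ge|E(-\sigma+is)|$ for $\sigma\ge0$. Differentiating the squares at $\sigma=0$ gives $2\Re(\Delta'\overline\Delta)+\tau|\Delta|^2\ge0$, which is the first inequality. The second is equivalent to it because $|H|^2-|H-\Delta|^2=2\Re(H\overline\Delta)-|\Delta|^2$. ∎

**Lemma 5.4.** *If in addition $\epsilon\le1/20$ and $-1+\epsilon^2<b\le1.1$, then $2\kappa\ge1+b-\epsilon^2$.*

**Proof.** Let $\nu=2/(\epsilon\tau)$, so that $\kappa=b+\nu$. The claim is clear if $\nu\ge1$. Otherwise take $s^2=1+\epsilon^2b\nu/2$. Then
$$|H(is)|=\epsilon|\kappa|s,\qquad |\Delta'(is)|/\tau\ge\epsilon-\epsilon\nu\sqrt{s^2+\beta^2/4}.$$
Since $s^2+\beta^2/4\le1+\epsilon^2$, (12) gives $|\kappa|+\nu\ge1-\epsilon^2$. If $\kappa<0$, the left side equals $-b$, which is excluded. So it equals $2\kappa-b$. ∎

To use (12) on a nonzero bounded entire solution of (1), we need a time average that remains nontrivial even if the solution decays. Let
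$$M_L=\int_{-L}^Lr^4dt,\qquad d_L=\max\{r(t):\ \big||t|-L\big|\le2\tau+1\}.$$
Then $d_L/M_L\to0$ as $L\to\infty$. Indeed, either $M_L\to\infty$, or $r^4$ is integrable and uniform continuity gives $r\to0$ at both ends.

Each of the finitely many functions $w$ averaged below satisfies $|w|\le C(r^4+r_\tau^4+r_{2\tau}^4)$. We may therefore choose one sequence $L\to\infty$ along which all the limits
$$\langle w\rangle=\lim\frac1{M_L}\int_{-L}^Lw\,dt$$
exist. Then $\langle r^4\rangle=1$, and $\|w\|_p=\langle|w|^p\rangle^{1/p}$ obeys the Hölder and Minkowski inequalities. Boundary terms are $O(d_L)$. Hence $\langle w_\tau\rangle=\langle w\rangle$, and time derivatives of the polynomials used below have zero average.

Write
$$\xi=x_\tau,\qquad \eta=y_\tau,\qquad g=3x^2y-y^3,\qquad h=x^3-3xy^2,\qquad J=\langle x^2y^2\rangle,$$
and recall that $v=(b+x^2)y+\xi$.

**Lemma 5.5.** *If no root of $\Delta$ has positive real part, every nonzero bounded entire solution satisfies*
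$$4\kappa J\le\epsilon(\mathcal E_1+\mathcal E_2), \tag{13}$$
*where*
$$\mathcal E_1=-\langle(3b+x^2)xy^2v\rangle,\qquad \mathcal E_2=\tfrac18\big\langle3(x^2-y^2)\eta v-18xy\xi v+gv_\tau\big\rangle .$$

**Proof.** Let $u=\chi_Lx$. Here $\chi_L$ is smooth, equals one on $[-L,L]$, vanishes outside $[-L-1,L+1]$, and has derivatives bounded independently of $L$. By (12) and Plancherel's theorem,
$$\int_{\mathbb R}(\mathcal Lu)\big(\mathcal Hu-\tfrac12\mathcal Lu\big)dt\ge0 .$$
Replacing $u$ by $x$ and $\mathbb R$ by $[-L,L]$ changes this integral by $O(d_L^2)$. Now
$$\mathcal Lx=-\epsilon x^2y,\qquad \mathcal Hx=\epsilon(\kappa y-v+bx/\tau),\qquad \langle x^3y\rangle=0 .$$
Dividing by $\epsilon^2M_L$ and passing to the limit gives
$$\kappa J\le\langle x^2yv\rangle-\tfrac12\langle x^4y^2\rangle. \tag{14}$$

From (1) we have $\dot h=3g+6\epsilon xyv$, $\dot g=-3h-3\epsilon(x^2-y^2)v$, $\dot\xi=\eta$ and $\dot\eta=-\xi-\epsilon v_\tau$. Direct differentiation gives
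$$\begin{aligned}
\tfrac{d}{dt}r^4&=-4\epsilon r^2yv,\\
\tfrac{d}{dt}(xy^3)&=-gy-3\epsilon xy^2v,\\
\tfrac{d}{dt}\big(\tfrac13x^3y^3\big)&=2x^4y^2-gx^2y-\epsilon x^3y^2v,\\
\tfrac{d}{dt}(3h\xi+g\eta)&=8g\xi-\epsilon\big[3(x^2-y^2)\eta v-18xy\xi v+gv_\tau\big].
\end{aligned}$$
Average these identities and use $4x^2y=g+r^2y$. This yields
$$4\langle x^2yv\rangle=\langle gv\rangle=b\langle gy\rangle+\langle gx^2y\rangle+\langle g\xi\rangle=2\langle x^4y^2\rangle+\epsilon(\mathcal E_1+\mathcal E_2).$$
On substitution into (14), the terms $\langle x^4y^2\rangle$ cancel exactly and (13) remains. ∎

This leads to the second main result.

**Theorem 5.6.** *There is an absolute constant $c_0>0$ with the following property. Assume either*

*(a) $b\ge0$ and $0<\epsilon\le1/20$, or*

*(b) $-1<b<0$ and $0<\epsilon\le c_0(1+b)$.*

*Then, for every delay $\tau>0$, the following are equivalent:*

*(i) $E_0$ is GAS for (1);*

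*(ii) no root of $\Delta$ has positive real part;*

*(iii) $b\ge b_c(\epsilon,\tau)$.*

**Proof.** Take $c_0\le1/20$. Statement (i) implies (ii) by the principle of linearised instability. Under (ii) we have $\kappa>0$, trivially in case (a) and by Lemma 5.4 in case (b). So Lemma 4.1 shows that (ii) and (iii) are equivalent. It remains to deduce (i) from (ii).

If $b>1.1$, then
$$Q(s)\ge1.21\epsilon^2(1-1.21\epsilon^2/4)-\epsilon^2>0 .$$
Hence $\tau^*=\infty$ and Theorem 5.2 applies.

Let $b\le1.1$. By Lemma 2.2, it suffices to derive a contradiction from a nonzero bounded entire solution. Put
$$j=J^{1/4},\quad X=\|x\|_4=\|\xi\|_4,\quad Y=\|y\|_4=\|\eta\|_4,\quad V=\|v\|_4,\quad N=\|x^2y\|_4 .$$
Average the derivatives of $x^3y$ and $xy^3$, noting that $\langle x^3(b+x^2)y\rangle=0$. This gives
$$X^4=3J-\epsilon\langle x^3\xi\rangle,\qquad Y^4=3J+3\epsilon\langle xy^2v\rangle. \tag{15}$$

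**Case (a).** *Step 1: moments.* By (15), $X^4\le3J/0.95$, so $X\le\frac43j$. Using $x^6y^2\le\frac{27}{256}r^8$ and (2),
$$N\le0.57\,(\sup r^2)\,j\le(4.3-2.7b)j .$$
Consequently
$$V\le bY+N+X\le bY+(5.64-2.7b)j .$$
Since $|\langle xy^2v\rangle|\le j^2YV$, (15) now gives
$$Y^4\le3j^4+0.17j^2Y^2+0.85j^3Y .$$
This forces $Y\le\frac32j$, and hence $V\le5.64j$. Also
$$1=\langle r^4\rangle=X^4+Y^4+2J\le10.23J,$$
so $J>0$. Finally, using $|g|\le r^3$,
$$\|g\|_{4/3}\le\langle r^4\rangle^{3/4}\le5.75j^3,\qquad \|x^2-y^2\|_2=(X^4+Y^4-2J)^{1/2}\le2.5j^2 .$$

*Step 2: the term $\mathcal E_2$.* Hölder's inequality gives
$$\mathcal E_2\le\tfrac18\big(3\cdot2.5\cdot\tfrac32+18\cdot\tfrac43+5.75\big)\cdot5.64\,J\le29J .$$

*Step 3: the term $\mathcal E_1$.* Let $G(x)=\int_0^x(3b+z^2)(b+z^2)z\,dz$. Then
$$\mathcal E_1=-\langle G'(x)y^3\rangle-\langle(3b+x^2)xy^2\xi\rangle .$$
The second term is at most $j^2X(3bY+N)\le(5.74+2.4b)J$.

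For the first term, averaging the derivative of $G(x)y^2$ gives $-\langle G'y^3\rangle=-2\epsilon\langle Gyv\rangle$. By (2),
$$0\le G\le(b+x^2)\big(\tfrac32b+\tfrac14x^2\big)x^2\le2.2\,(b+x^2)x^2 .$$
Completing the square gives $-(b+x^2)yv\le\xi^2/4$. Therefore
$$-\langle G'y^3\rangle\le1.1\,\epsilon\langle x^2\xi^2\rangle\le1.1\,\epsilon X^4\le0.18J,$$
and so $\mathcal E_1\le(6+2.4b)J$.

*Step 4: conclusion.* By (13),
$$4\kappa\le\epsilon(35+2.4b)\le1.75+0.12b .$$
Lemma 5.4 gives $4\kappa\ge1.99+2b$, a contradiction.

**Case (b).** By Lemma 2.1, $r^2\le K$ with $K$ absolute. Thus $|v|\le(1+K)r+r_\tau$ and $V\le2+K$. Hölder's inequality gives $|\mathcal E_1|+|\mathcal E_2|\le C$ with $C$ absolute. By (15), $1=8J+O(\epsilon)$, again with an absolute constant. For small $c_0$ we therefore have $J\ge1/16$, and Lemma 5.4 gives $4\kappa\ge1+b$. Then (13) yields
$$1+b\le16C\epsilon\le16Cc_0(1+b),$$
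which is false once $c_0<1/(16C)$. ∎

**Note.** The proof that (ii) implies (i) in case (b) is unchanged if the feedback has the opposite sign: replace $(\xi,\eta,v_\tau)$ by their negatives. It therefore applies to the van der Pol equation $\ddot x+\mu(x^2-1)\dot x+x=\mu kx(t-\tau)$ of [2,4], when $|k|>1$ and $0<\mu\le c_0(|k|-1)/k^2$. In that range, any delay that stabilises the origin makes every solution tend to it.

**Example 5.1.** Take $\epsilon=0.05$ and $b=0.583474$, as in [1]. Then $s_+\approx1.0199$ and $s_-\approx0.9793$, and (9) gives
$$\tau_l^+\approx0.625+6.1606\,l,\qquad \tau_l^-\approx2.587+6.4162\,l .$$
By Theorem 5.6, $E_0$ is GAS precisely for
$$\tau\in(0,\tau_0^+]\ \cup\ \bigcup_{l=1}^{17}[\tau_{l-1}^-,\tau_l^+],$$
and it is unstable for all other positive delays. The last of these eighteen windows lies near $\tau=105.3$. For comparison, [1] gives local stability in the interior of the first window, and the standard Lyapunov functional gives global stability for $\tau<b\approx0.583$.

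## 6. Discussions and Conclusions

We have replaced the local stability analysis of the delayed feedback oscillator by sharp global results.

1. For every $\epsilon,b>0$, the fixed point attracts all solutions up to and including the first Hopf delay. This holds for a wide class of Liénard dampings, with no symmetry assumption. For $\epsilon\ge1$ it gives the whole global stability region of the model.

2. For $\epsilon\le1/20$ and $b\ge0$, global stability is equivalent to the explicit inequality $b\ge b_c(\epsilon,\tau)$ at every delay. No periodic orbit, torus or chaotic set coexists with the stable fixed point, even at Hopf or double Hopf points on the stability boundary.

3. The same equivalence holds in the van der Pol range $-1<b<0$ when $\epsilon\le c_0(1+b)$, uniformly in the delay.

4. Excitation at twice the natural frequency can break this equivalence. If $b>\max(0,\sin\tau)$ and $b(b-\sin\tau)<2\cos^2\tau$, then each $\gamma$ with $\gamma_{\rm glob}<|\gamma|<\gamma_{\rm loc}$ gives bistability for small $\epsilon$.

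The proofs leave open the later stability windows for $1/20<\epsilon<1$, negative $b$ outside the stated range, and global stability under excitation with $|\gamma|\ge1$. Lemmas 5.3 and 5.5 hold for every $\epsilon$, so sharper amplitude and moment bounds would enlarge the range in Theorem 5.6.
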